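\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bl}{\mathsf{b}}
\newcommand{\cn}{\mathsf{s}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{Qu}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{section}

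\title[Closed gaps of periodic discrete Schr\"odinger operators]{Closed gaps of periodic discrete Schr\"odinger operators: beyond half the period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the minimal period $p$ of a discrete Schr\"odinger operator with $g$ open spectral gaps need not satisfy $p\le 2g$. This inequality first fails at $p=7$, and it fails for every sufficiently large $p$. Moreover, we give explicit three-valued potentials with $p=3g-3$, for which asymptotically two thirds of the gaps are closed at every coupling constant.
\end{abstract}

\maketitle

\section{Introduction}

Periodic Schr\"odinger operators model an electron in a crystal. In dimension one, their spectral theory is tied to orthogonal polynomials, hyperelliptic curves, and the Toda lattice, see e.g.~\cite{Simon,Teschl}.
The \emph{discrete Schr\"odinger operator} with \emph{potential} $V\colon\ZZ\to\RR$ acts on $\ell^2(\ZZ)$ by
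\[
(H_V\psi)(n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n).
\]
If $V$ has period $p$, then the spectrum of $H_V$ is a union of $p$ compact intervals, the \emph{bands}. Two consecutive bands are either separated by an \emph{open gap}, or they touch in a point, which is called a \emph{closed gap}.

For a generic potential all $p-1$ gaps are open. We are interested in the opposite extreme. If variable off-diagonal coefficients are allowed, inverse spectral theory gives the answer: a Jacobi matrix of minimal period $p\geq 2$ can have $p-2$ closed gaps, and no more. For Schr\"odinger operators this theory does not decide the matter, since it is difficult to recognize from a spectrum whether some operator with this spectrum has all off-diagonal coefficients equal to $1$.

\begin{Not}
For a potential of minimal period $p\ge2$, we write $g$ for the number of open gaps, so that $p-1-g$ gaps are closed. We denote by $G(p)$ the largest number of closed gaps among all potentials of minimal period $p$.
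\end{Not}

The problem of determining $G(p)$ was taken up by Arroyo, Castro, and Fillman \cite{ACF}. They gave upper and lower bounds for large $p$, and they computed the values
\[
G(2)=G(3)=0,\qquad G(4)=G(5)=1,\qquad G(6)=2 .
\]
Earlier, VandenBoom \cite{VB} had shown that a typical finite union of intervals of capacity one is not the spectrum of a reflectionless discrete Schr\"odinger operator, and he had analyzed the operators with at most two open gaps.

All of the above values equal $\lfloor p/2\rfloor-1$. The inequality $G(p)\le\lfloor p/2\rfloor-1$ is equivalent to the bound $p\le 2g$. We believe that this bound was first suggested by VandenBoom, and we know of no earlier example that violates it. This leads to the following questions.

\begin{Qu}\label{Q:1}
Does every non-constant periodic potential satisfy $p\le 2g$? If not, does this hold up to an error $o(g)$?
\end{Qu}

\begin{Qu}\label{Q:2}
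Does $G(p)$ grow linearly along all periods, including the prime ones?
\end{Qu}

Our main result answers both parts of Question~\ref{Q:1} in the negative and Question~\ref{Q:2} in the affirmative.

\begin{MainThm}\label{Thm:A}
Let $p\ge2$.
\begin{enumerate}
\item We have $G(p)\ge\lfloor p/2\rfloor-1$.
\item Let $p=2m$ with $m$ odd, and let $r<m$ be a positive divisor of $m$. For every $\beta\in\RR\setminus\{0\}$, there is a potential of minimal period $p$, with values in $\{0,\beta,-\beta\}$, which has exactly $m+r-2$ closed gaps.
\item If $p$ is even and $p\ge18$, then $G(p)\ge p/2+1$.
\item If $p$ is odd and sufficiently large, then $G(p)\ge(p-1)/2$.
\end{enumerate}
\end{MainThm}

Parts (3) and (4), together with the case $m=3r$ of part (2), give:

\begin{MainCor}\label{Cor:B}
For every sufficiently large $p$, there is a potential of minimal period $p$ with $p>2g$. For every $g\equiv3 \bmod 4$, there is a potential with exactly $g$ open gaps and minimal period $3g-3$. In particular,
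\[
\liminf_{p\to\infty}\frac{G(p)}p\ge\frac12
\qquad\text{and}\qquad
\limsup_{p\to\infty}\frac{G(p)}p\ge\frac23 .
\]
\end{MainCor}

A closed gap is a common zero of several continuant polynomials, and these are hard to handle directly. For the proof of Theorem~\ref{Thm:A}, we therefore work with potentials whose monodromy matrix is conjugate to $\pm N^2$, where $N$ is an explicit matrix defined over a quadratic extension of $\RR(E)$ and $E$ is the spectral parameter. The zeros of $\tr N$ close $\lfloor p/2\rfloor-1$ gaps. Further closed gaps arise from solutions of $N=\pm I$. For even $p$, the matrix $N$ is a word in two letters and we write down such solutions. For odd $p$, we find one by closing up a hyperbolic triangle.

Several ingredients have precedents. Following a word by its complement is known to produce double eigenvalues for the Thue--Morse chain \cite{AP}, and blocks whose transfer matrix is $\pm I$ are the basis of the random dimer model \cite{DWP}. Our potentials of odd period come from a pair of commuting difference operators of rank two, cf.~\cite{KN}. We solve the resulting recurrence by the method of the anti-integrable limit, due to Aubry and Abramovici \cite{AA}.

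We also determine the first value of $G$ that was left open in \cite{ACF}.

\begin{MainThm}\label{Thm:C}
We have $G(7)=3$. Hence $7$ is the smallest period for which $p\le2g$ fails.
\end{MainThm}

We do not determine $G(p)$ for $p\ge8$, and we do not know whether the constant $2/3$ is optimal. The threshold in Theorem~\ref{Thm:A}(4) is not made explicit.

Section~\ref{sec:basics} collects the facts from Floquet theory that we need. Theorem~\ref{Thm:A} is proved in Section~\ref{sec:even} (even periods) and Section~\ref{sec:odd} (odd periods). Theorem~\ref{Thm:C} is proved in Section~\ref{sec:seven}.

\section{Floquet theory basics}\label{sec:basics}

Let $V$ be a real potential of period $p\ge2$. Put $y_n:=E-V(n)$ and
\[
T_n:=\begin{pmatrix}y_n&-1\\1&0\end{pmatrix},\qquad
M(E):=T_p\cdots T_1,\qquad \Delta(E):=\tr M(E).
\]
The \emph{monodromy matrix} $M(E)$ represents the shift by $p$ on the two-dimensional space of solutions of
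\begin{equation}\label{eq:Sch}
\psi(n+1)+\psi(n-1)=(E-V(n))\psi(n).
\end{equation}

\begin{defi}
The \emph{continuants} are the polynomials given by $P_0:=1$, $P_1(y_1):=y_1$, and
\[
P_n(y_1,\dots,y_n):=y_nP_{n-1}(y_1,\dots,y_{n-1})-P_{n-2}(y_1,\dots,y_{n-2}).
\]
\end{defi}

We refer to \cite{Muir} and \cite[Section~3]{BFMS} for their basic properties. By induction,
\begin{equation}\label{eq:cont}
M(E)=\begin{pmatrix}
P_p(y_1,\dots,y_p)&-P_{p-1}(y_2,\dots,y_p)\\
P_{p-1}(y_1,\dots,y_{p-1})&-P_{p-2}(y_2,\dots,y_{p-1})
\end{pmatrix}.
\end{equation}
In particular,
\begin{equation}\label{eq:Delta}
\Delta(E)=E^p-\big(V(1)+\dots+V(p)\big)E^{p-1}+\cdots .
\end{equation}

\begin{Thm}[{\cite[Chapter~5]{Simon}, \cite[Chapter~7]{Teschl}}]\label{Thm:Floquet}
The spectrum of $H_V$ is $\Delta^{-1}([-2,2])$. For $\varepsilon=\pm1$, all roots of $\Delta-2\varepsilon$ are real and have multiplicity at most two, and $E$ is a double root if and only if $M(E)=\varepsilon I$. The closed gaps are exactly the double roots of $\Delta-2$ and of $\Delta+2$.
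\end{Thm}

\begin{lemma}\label{L:square}
Let $\varepsilon=\pm1$. Suppose that $\Delta-2\varepsilon=fh^2$, where $f$ is a squarefree polynomial and $h$ is a rational function. Then $h$ is a polynomial, and there are exactly $(p-\deg f)/2$ closed gaps with $M(E)=\varepsilon I$.
\end{lemma}

\begin{proof}
Since $f$ is squarefree, a pole of $h$ would be a pole of $fh^2$. So $h$ is a polynomial of degree $(p-\deg f)/2$, and its roots are the multiple roots of $\Delta-2\varepsilon$. By Theorem~\ref{Thm:Floquet}, the roots of $h$ are real and simple, and they are the closed gaps in question.
\end{proof}

Throughout, $D$ denotes the matrix $\diag(1,-1)$.

\section{Closed gaps for even periods}\label{sec:even}

\subsection{Alternating potentials}

Fix $\beta\in\RR\setminus\{0\}$ and $m\ge2$. Let $\cS\subset\ZZ$ be a set of minimal period $m$ such that $\{1,\dots,m\}\setminus\cS$ has an odd number of elements.

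\begin{defi}
Define signs $\epsilon_n$ by $\epsilon_0=1$, by $\epsilon_n=\epsilon_{n-1}$ for $n\in\cS$, and by $\epsilon_n=-\epsilon_{n-1}$ for $n\notin\cS$. The \emph{alternating potential} with zero set $\cS$ is
\[
V(n):=\tfrac\beta2(\epsilon_n-\epsilon_{n-1}).
\]
\end{defi}

Thus $V$ vanishes on $\cS$ and takes the values $\beta$ and $-\beta$ alternately on the complement. The parity assumption gives $\epsilon_{n+m}=-\epsilon_n$ and $V(n+m)=-V(n)$. Every period of $V$ is a period of $\cS$, and $m$ is not a period of $V$. Hence $V$ has minimal period $2m$.

For $E\in\RR$, choose $\omega\in\CC$ with $\omega^2=4+\beta^2-E^2$. Consider the following matrices of determinant one:
\[
X:=\frac12\begin{pmatrix}E-\beta&\omega\\-\omega&E+\beta\end{pmatrix},\quad
\sigma:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
Z:=\sigma X=\frac12\begin{pmatrix}\omega&-E-\beta\\E-\beta&\omega\end{pmatrix}.
\]
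Note that $\tr X=E$ and $\tr Z=\omega$. We set
\[
N:=W_m\cdots W_1,\qquad\text{where }W_n:=\begin{cases}X&\text{if }n\in\cS,\\ Z&\text{if }n\notin\cS.\end{cases}
\]

\begin{lemma}\label{L:even}
If $\omega\ne0$, then $M(E)$ is conjugate to $-N^2$. Moreover:
\begin{enumerate}
\item There are exactly $m-1$ closed gaps with $M(E)=I$.
\item We have $M(E)=-I$ if and only if $\omega\ne0$ and $N=\pm I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_n$ be the matrix obtained from $X$ by replacing $\beta$ with $\epsilon_n\beta$. Consider the system
$(\psi_{n+1},\chi_{n+1})^T=X_n(\psi_n,\chi_n)^T$.
The first rows of $X_n$ and of $X_{n-1}^{-1}$ give
\[
2\psi_{n+1}=(E-\epsilon_n\beta)\psi_n+\omega\chi_n,\qquad
2\psi_{n-1}=(E+\epsilon_{n-1}\beta)\psi_n-\omega\chi_n .
\]
Adding these, we see that $\psi$ solves \eqref{eq:Sch}. If $\omega\neq0$, then $\psi$ determines $\chi$. So the two solution spaces are isomorphic, and $M(E)$ is conjugate to $X_{2m-1}\cdots X_0$.

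Put $\tau_n:=I$ if $\epsilon_n=1$, and $\tau_n:=\sigma$ otherwise. Conjugation by $\sigma$ replaces $\beta$ with $-\beta$ in $X$. Hence $X_n=\tau_nX\tau_n^{-1}$ and $\tau_n^{-1}X_{n-1}\tau_{n-1}=\pm W_n$. It follows that $B:=X_{m-1}\cdots X_0$ equals $\pm\sigma N$, and
\[
X_{2m-1}\cdots X_0=(\sigma B\sigma^{-1})B=\sigma^2N^2=-N^2 .
\]

Replacing $\omega$ with $-\omega$ turns $X$ into $DXD$ and $Z$ into $-DZD$. Since $Z$ occurs in $N$ an odd number of times, $\tr N=\omega h(E)$ for a polynomial $h$. Therefore
\begin{equation}\label{eq:evenDelta}
\Delta-2=-(\tr N)^2=(E^2-4-\beta^2)\,h^2 ,
\end{equation}
first for $\omega\ne0$ and hence identically. Now (1) follows from Lemma~\ref{L:square}. If $\omega=0$, then $\Delta(E)=2$ by \eqref{eq:evenDelta}, so $M(E)\neq-I$. If $\omega\ne0$, then $M(E)=-I$ means $N^2=I$, which in $\SL_2(\CC)$ means $N=\pm I$.
\end{proof}

\subsection{Two zeros in each half period}

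\begin{prop}\label{P:twozeros}
Let $m\geq 3$ be odd, let $0<a<m$, and put $r:=\gcd(a,m)$. The alternating potential with zero set $\{0,a\}+m\ZZ$ has minimal period $2m$ and exactly $m+r-2$ closed gaps. Those with $M(E)=-I$ are
\[
E=\pm\sqrt{\beta^2+4\sin^2(\pi j/r)},\qquad 1\le j\le (r-1)/2 .
\]
\end{prop}

The case $a=r$ gives Theorem~\ref{Thm:A}(2).

\begin{proof}
A translation of $\ZZ/m\ZZ$ preserving a set of two elements has order at most two. As $m$ is odd, the zero set has minimal period $m$. Also $m-2$ is odd, so Lemma~\ref{L:even} applies. It remains to solve $N=\pm I$. With $b:=m-a$ and $X=\sigma^{-1}Z$, we have
\[
N=XZ^{b-1}XZ^{a-1}=-(\sigma Z^b\sigma^{-1})Z^a .
\]
Let $Z_0$ be the traceless part of $Z$. Then
\[
Z_0=\frac12\begin{pmatrix}0&-E-\beta\\E-\beta&0\end{pmatrix},\qquad
\sigma Z_0\sigma^{-1}=\frac12\begin{pmatrix}0&-E+\beta\\E+\beta&0\end{pmatrix}.
\]
By the Cayley--Hamilton theorem, the traceless part of $Z^{\pm k}$ is $\pm u_k(\omega)Z_0$, where $u_k(\omega):=P_{k-1}(\omega,\dots,\omega)$. Since $u_k(2\cos\theta)=\sin k\theta/\sin\theta$, the roots of $u_k$ are the numbers $2\cos(\pi j/k)$ with $0<j<k$.

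First, assume $E=0$. Then $\sigma Z\sigma^{-1}=Z^{-1}$ and $N=-Z^{a-b}$. Since $\omega^2>4$ and $a\ne b$, we have $N\ne\pm I$.

Next, assume $E\ne0$. Then $Z_0$ and $\sigma Z_0\sigma^{-1}$ are linearly independent. If $N=\pm I$, then $Z^a=\mp\sigma Z^{-b}\sigma^{-1}$, and comparing traceless parts gives $u_a(\omega)=u_b(\omega)=0$. Conversely, these two equations make $Z^a$ and $Z^b$ scalar, so that $N=\pm I$. The common roots of $u_a$ and $u_b$ are $\omega=2\cos(\pi j/r)$ with $0<j<r$. They are non-zero because $r$ is odd. Solving $E^2=4+\beta^2-\omega^2$ yields the $r-1$ values in the statement.
\end{proof}

\begin{example}
Take $m=9$ and $a=3$. Up to the sign of $\beta$, one period of $V$ is
\[
\beta\cdot(1,-1,0,\,1,-1,1,-1,1,0,\,-1,1,0,\,-1,1,-1,1,-1,0).
\]
Here $\tr N=\omega(\omega^2-3)\big(E^2(\omega^2-1)^2-1\big)$. The ten closed gaps are the solutions of
\[
E^2=\beta^2+1,\qquad E(E^2-\beta^2-3)=\pm1,\qquad E^2=\beta^2+3 .
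\]
Thus $p=18$ and $g=7$, for every $\beta\ne0$.
\end{example}

\subsection{A block of zeros in each half period}

\begin{prop}\label{P:block}
We have $G(2m)\ge m-1$ for all $m\geq 1$, and $G(2m)\ge m+1$ for $m\ge9$.
\end{prop}

This gives Theorem~\ref{Thm:A}(3), as well as part (1) for even $p$. The first inequality is elementary and we regard it as known, cf.~\cite{ACF,VB}.

\begin{proof}
The case $m=1$ is trivial. Let $0<k<m$ with $m-k$ odd, and take $\cS=\{1,\dots,k\}+m\ZZ$. The choice $k=m-1$ and Lemma~\ref{L:even}(1) give the first inequality.

Now let $m\ge9$. Take $k=4$ if $m$ is odd and $k=3$ if $m$ is even. Put
\[
E_0:=2\cos\frac{\pi}{k},\qquad \omega:=2\cos\frac{\pi}{m-k}.
\]
For odd $m$, we have $E_0^2=2$ and $m-k\ge5$, so $\omega^2>2$. For even $m$, we have $E_0^2=1$ and $m-k\ge7$, so $\omega^2>3$. In both cases, we may define $\beta>0$ by $\beta^2=E_0^2+\omega^2-4$. At $E=\pm E_0$, the traces of $X$ and $Z$ show that $X^k$ and $Z^{m-k}$ are scalar. Hence $N=Z^{m-k}X^k=\pm I$, and Lemma~\ref{L:even}(2) provides two further closed gaps.
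\end{proof}

\section{Closed gaps for odd periods}\label{sec:odd}

\subsection{Cubic chains}

Let $f(E)=(E-e_0)(E-e_1)(E-e_2)$ have distinct real roots, and put $s:=e_0+e_1+e_2$.

\begin{defi}
A \emph{chain} for $f$ is a real sequence $(x_t)_{t\in\ZZ}$ with $x_t\ne x_{t+1}$ and
\begin{equation}\label{eq:chain}
(x_{t-1}-x_t)(x_{t+1}-x_t)=f(x_t)\qquad\text{for all }t .
\end{equation}
Its \emph{potential} is $V(n):=U_{2n}$, where $U_t:=s+2-x_t-x_{t+1}$.
\end{defi}

Put $q_t:=E-x_t$, assume that no $q_t$ vanishes, and choose $\omega$ with $\omega^2=f(E)$. We define matrices of determinant one by
\[
L_t:=\begin{pmatrix}\omega/q_{t-1}&-q_t\\ 1/q_t&0\end{pmatrix}.
\]

\begin{lemma}\label{L:odd}
Let $(x_t)$ be a chain of odd period $p\geq 3$, and put $N:=L_p\cdots L_1$. If $\omega\ne0$, then $M(E)$ is conjugate to $N^2$. Moreover:
\begin{enumerate}
\item There are exactly $(p-3)/2$ closed gaps with $M(E)=-I$.
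\item If $p=3$, then $\tr N=\pm\omega$. If $p=5$, then $\tr N=\pm\omega(E-\eta)$, where $\eta=2s+5-(x_1+\dots+x_5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:cubic}
f(E)-q_tq_{t+2}-q_{t-1}q_{t+1}=q_tq_{t+1}(E-U_t).
\end{equation}
Both sides are monic cubics in $E$ in which $E^2$ has the coefficient $-s-2$. By \eqref{eq:chain}, both vanish at the distinct points $x_t$ and $x_{t+1}$. This proves the claim.

Consider the recurrence
\begin{equation}\label{eq:half}
q_t\Psi_{t+1}+q_{t+1}\Psi_{t-1}=\omega\Psi_t .
\end{equation}
The matrix $L_t$ sends $(\Psi_{t-1},\Psi_{t-2}/q_{t-1})^T$ to $(\Psi_t,\Psi_{t-1}/q_t)^T$. So $N$ represents the shift by $p$ on the solutions of \eqref{eq:half}. Applying \eqref{eq:half} twice gives
\[
\omega^2\Psi_t=q_tq_{t+1}(\Psi_{t+2}+\Psi_{t-2})+(q_tq_{t+2}+q_{t-1}q_{t+1})\Psi_t .
\]
By \eqref{eq:cubic}, the sequence $\psi(n):=\Psi_{2n}$ solves \eqref{eq:Sch}. If $\omega\ne0$, then $\psi$ determines $\Psi$ through \eqref{eq:half}. Hence $M(E)$ is conjugate to $N^2$.

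Replacing $\omega$ with $-\omega$ turns $L_t$ into $-DL_tD$. Since $p$ is odd, $\tr N=\omega h(E)$ for a rational function $h$. Therefore $\Delta+2=(\tr N)^2=fh^2$, and (1) follows from Lemma~\ref{L:square}. Furthermore, $\pm h$ is a monic polynomial of degree $(p-3)/2$. For $p=5$, write $h=\pm(E-\eta)$. Then \eqref{eq:Delta} gives
\[
s+2\eta=U_1+\dots+U_5=5(s+2)-2(x_1+\dots+x_5),
\]
which proves (2).
\end{proof}

\subsection{Chains attached to words}

We produce chains by taking the roots of $f$ far apart. Let $\Lambda$ be large, let $\alpha=(\alpha_1,\alpha_2)\in\cK:=[1,2]\times[3,4]$, and put $\alpha_0:=0$ and $e_j:=\Lambda\alpha_j$. A word $w\in\{0,1,2\}^\ZZ$ is \emph{admissible} if $w_t\ne w_{t+1}$ for all $t$.

\begin{lemma}\label{L:words}
There is an absolute constant $C$ such that, for all sufficiently large $\Lambda$, all $\alpha\in\cK$, and all admissible $w$, there is a unique chain $x_t=e_{w_t}+\delta_t$ with $|\delta_t|\le C$ for all $t$. It has the following properties:
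\begin{enumerate}
\item Each $\delta_t$ is a $C^1$ function of $\alpha$, with derivatives bounded by an absolute constant.
\item We have $x_t\ge1/5$ for all $t$.
\item If $w$ and $w'$ agree on $[t-n,t+n]$, then $|x_t-x_t'|\le 2^{1-n}C$.
\item If $w$ has odd minimal period $p$, then the chain has period $p$ and its potential has minimal period $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:chain} can be written as
\begin{equation}\label{eq:fix}
\delta_t=\Gamma_{w_{t-1}w_tw_{t+1}}\big(\alpha,\ \delta_{t-1}/\Lambda,\ \delta_t/\Lambda,\ \delta_{t+1}/\Lambda\big),
\end{equation}
where
\[
\Gamma_{ijk}(\alpha,u_-,u,u_+):=
\frac{(\alpha_i-\alpha_j+u_--u)(\alpha_k-\alpha_j+u_+-u)}{\prod_{l\ne j}(\alpha_j-\alpha_l+u)} .
\]
These finitely many functions are smooth near $\cK\times\{0\}$. Let $C:=1+\max|\Gamma_{ijk}(\alpha,0,0,0)|$. For large $\Lambda$, the right hand side of \eqref{eq:fix} maps the closed ball of radius $C$ in $\ell^\infty(\ZZ)$ to itself, with Lipschitz constant at most $1/2$. The contraction principle with parameters gives a unique solution, as well as (1). Admissibility ensures $x_t\neq x_{t+1}$.

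If $w_t\neq0$, then $x_t\ge\Lambda-C$. If $w_t=0$, then $x_t=\alpha_{w_{t-1}}\alpha_{w_{t+1}}/(\alpha_1\alpha_2)+O(1/\Lambda)$, and the main term is at least $1/4$. This gives (2).

Assertion (3) is clear for $n=0$. For $n\ge1$, the equations \eqref{eq:fix} at $t$ are the same for $w$ and $w'$. The induction hypothesis applies at $t-1$, $t$, and $t+1$, and we gain a factor $1/2$.

In (4), the chain has period $p$ by uniqueness. Suppose that $V$ has a period $d$ dividing $p$. Since $p$ is odd, $U$ has period $2d$, and hence period $d$. We have $|U_t-e_j|\le2+2C<\Lambda/2$, where $j$ is the letter missing from $\{w_t,w_{t+1}\}$. So the sequence of unordered pairs $\{w_t,w_{t+1}\}$ has period $d$. An admissible word of odd period contains all three letters, so two consecutive pairs differ somewhere. Their intersection is one letter of $w$, and the pairs then determine all the others. Thus $w$ has period $d$, and $d=p$.
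\end{proof}

Applying Lemmas~\ref{L:odd}(1) and~\ref{L:words}(4) to the word with period $(01)^{(p-1)/2}2$, we obtain $G(p)\ge(p-3)/2$ for odd $p\geq 3$. This completes the proof of Theorem~\ref{Thm:A}(1).

\subsection{One more closed gap}

Consider the finite words
\[
\bl_1:=012,\quad \bl_2:=02012,\quad \bl_3:=02101,\qquad
\cn_1=\cn_3:=01,\quad \cn_2:=\text{the empty word},
\]
with indices read modulo $3$. For $\ba=(a_1,a_2,a_3)$ with all $a_i\ge2$, let $w_\ba$ be the admissible word obtained by repeating
\[
\bl_1^{a_1}\,\cn_1\,\bl_2^{a_2}\,\cn_2\,\bl_3^{a_3}\,\cn_3 .
\]
The factor $012012$ occurs only inside the runs $\bl_1^{a_1}$. So $w_\ba$ has minimal period
\[
p=3a_1+5a_2+5a_3+4 .
\]
Every large integer $p$ has this form with $\min a_i\to\infty$ as $p\to\infty$: take $a_2=\lfloor p/20\rfloor$ and choose $a_3\in\{a_2,a_2+1,a_2+2\}$ such that $a_1$ is an integer. Hence Theorem~\ref{Thm:A}(4) follows from Lemma~\ref{L:odd}(1), Lemma~\ref{L:words}(4), and the next result.

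\begin{prop}\label{P:onemore}
Fix a sufficiently large $\Lambda$. If $p$ is odd and $\min a_i$ is sufficiently large, then there are $\alpha\in\cK$ and $E\in\RR$ such that the potential attached to $w_\ba$ satisfies $M(E)=I$.
\end{prop}

We first set up some notation and prove three lemmas. Our parameters are
\[
\xi=(\omega,\alpha)\in\Xi:=[0,\omega_0]\times\cK ,
\]
where $\omega_0>0$ is small in terms of $\Lambda$. Since $f(0)=0$ and $f'(0)>0$, the equation $f(E)=\omega^2$ has a smooth solution $E=E(\xi)$ which vanishes for $\omega=0$. We may assume $|E|\le1/10$, so that $|q_t|\ge1/10$ by Lemma~\ref{L:words}(2). For fixed $\Lambda$, the matrices $L_t\in\SL_2(\RR)$ are then continuous in $\xi$, uniformly bounded, and uniformly Lipschitz in $(x_{t-1},x_t)$. The \emph{product along} a factor $w_t\cdots w_{t'}$ of an admissible word is $L_{t'}\cdots L_t$, computed from the chain of that word.

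Let $A_i$ be the product along one block $\bl_i$ of the periodic word $\cdots\bl_i\bl_i\bl_i\cdots$. By Lemma~\ref{L:odd}(2),
\begin{equation}\label{eq:traces}
\tr A_1=\pm\omega,\qquad \tr A_2=\pm\omega(E-\eta_2),\qquad \tr A_3=\pm\omega(E-\eta_3).
\end{equation}
Counting the letters of $\bl_2$ and $\bl_3$ and using Lemma~\ref{L:words}(1), we see that $\eta_2-\Lambda\alpha_1$ and $\eta_3-\Lambda\alpha_2$ are bounded in $C^1(\cK)$ by an absolute constant.

After shrinking $\omega_0$, we have $|\tr A_i|\le1$. So $A_i$ has a unique fixed point $z_i$ in the hyperbolic upper half plane, which depends continuously on $\xi$. The stabilizer of $z=u+\ii v$ in $\SL_2(\RR)$ is $\{\exp(\phi\,\zeta(z))\mid\phi\in\RR/2\pi\ZZ\}$, where
\begin{equation}\label{eq:zeta}
\zeta(z):=\frac1v\begin{pmatrix}-u&u^2+v^2\\-1&u\end{pmatrix}.
\end{equation}
Put $R_i(\phi):=\exp(\phi\,\zeta(z_i))$. Then $A_i=R_i(\theta_i)$, where $\theta_i\colon\Xi\to(0,2\pi)$ is continuous and $2\cos\theta_i=\tr A_i$. In particular, the powers of $A_i$ are bounded uniformly on $\Xi$.

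Let $\Pi_{i,n}$ be the product along the central factor $\bl_i^n\cn_i\bl_{i+1}^n$ of the word
\[
\cdots\bl_i\bl_i\,\cn_i\,\bl_{i+1}\bl_{i+1}\cdots .
\]

\begin{lemma}\label{L:junction}
The matrices $J_{i,n}:=A_{i+1}^{-n}\Pi_{i,n}A_i^{-n}$ converge uniformly on $\Xi$ to a continuous map $J_i\colon\Xi\to\SL_2(\RR)$. The product along one period of $w_\ba$ is conjugate to a matrix $N_\ba(\xi)\in\SL_2(\RR)$, continuous in $\xi$, such that
\[
N_\ba-J_3A_3^{a_3}J_2A_2^{a_2}J_1A_1^{a_1}\longrightarrow0
\]
uniformly on $\Xi$ as $\min a_i\to\infty$.
\end{lemma}

\begin{proof}
In this proof the implied constants may depend on $\Lambda$. By Lemma~\ref{L:words}(3), the product along the $j$-th block to the left (resp.~right) of $\cn_i$ is $A_i+O(2^{-j})$ (resp.~$A_{i+1}+O(2^{-j})$). Since the powers of the $A_i$ are bounded,
\[
J_{i,n+1}=\big(I+O(2^{-n})\big)\,J_{i,n}\,\big(I+O(2^{-n})\big).
\]
Thus the limit exists, and $J_{i,n}=J_i+O(2^{-n})$.

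Let $N'$ be the product along the period of $w_\ba$ which starts after the first $k:=\lfloor a_1/2\rfloor$ blocks of a run $\bl_1^{a_1}$, and put $N_\ba:=A_1^{-k}N'A_1^k$. Fix $n$. If all $a_i$ are large, this period splits into the three factors $\bl_i^n\cn_i\bl_{i+1}^n$ and four remaining pieces of runs. By Lemma~\ref{L:words}(3), the products along the three factors tend uniformly to $\Pi_{i,n}=A_{i+1}^nJ_{i,n}A_i^n$.

The product along the $j$-th block of a run $\bl_i^{a_i}$ is $A_i+O(2^{-\min(j,a_i-j)})$. The sum of these errors over $n<j\le a_i-n$ is $O(2^{-n})$, and $A_i$ is conjugate to an orthogonal matrix by a uniformly bounded matrix in $\SL_2(\RR)$. Hence the product along a remaining piece consisting of $l$ blocks is $A_i^l+O(2^{-n})$.

All seven products are bounded independently of $n$. Multiplying them, we obtain
\[
\limsup_{\min a_i\to\infty}\ \sup_\Xi\big\|N'-A_1^kJ_3A_3^{a_3}J_2A_2^{a_2}J_1A_1^{a_1-k}\big\|=O(2^{-n}).
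\]
As $n$ is arbitrary, the assertion follows.
\end{proof}

Let $\ell_i:=\dist(J_iz_i,z_{i+1})$, where $\dist$ is the hyperbolic distance.

\begin{lemma}\label{L:basepoint}
If $\Lambda$ is sufficiently large, then there is an interior point $\xi_*$ of $\Xi$ such that:
\begin{enumerate}
\item The map $\theta=(\theta_1,\theta_2,\theta_3)$ is a local homeomorphism at $\xi_*$.
\item At $\xi_*$, each of $\ell_1,\ell_2,\ell_3$ is strictly smaller than the sum of the other two.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an interior point $\alpha_*$ of $\cK$. We show that $\xi_*=(\omega_*,\alpha_*)$ works for all small $\omega_*>0$. In this proof the implied constants are absolute.

(1) Along $\omega=0$ we have $E=0$, so the derivative of $(E-\eta_2,E-\eta_3)$ with respect to $\alpha$ is $-\Lambda I+O(1)$. Hence $(\omega,E-\eta_2,E-\eta_3)$ are local coordinates near $(0,\alpha_*)$. For small $\omega_*>0$, the traces \eqref{eq:traces} are non-zero at $\xi_*$, so the signs in \eqref{eq:traces} are constant nearby, and the traces are local coordinates at $\xi_*$. Since $2\cos\theta_i=\tr A_i\in[-1,1]$, the same is true for $\theta$.

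(2) By continuity, it suffices to prove the inequalities for $\omega=0$. Then $q_t=-x_t$, and $L_t$ acts by $z\mapsto-x_t^2/z$. On the geodesic $\{\ii e^y\mid y\in\RR\}$, this is the reflection
\[
y\longmapsto2\log x_t-y .
\]
By Lemma~\ref{L:words}, we have $\log x_t=O(1)$ if $w_t=0$, and $\log x_t=\log\Lambda+O(1)$ otherwise. The product along a factor $w_1\cdots w_k$ of odd length is the reflection with fixed point $\log x_1-\log x_2+\dots+\log x_k$. Applying this to $012$, $02012$, and $02101$, we find $z_i=\ii e^{h_i}$ with
\[
(h_1,h_2,h_3)=(0,-1,1)\log\Lambda+O(1).
\]
The product along $01$ is a translation by $2\log\Lambda+O(1)$. Consequently,
\begin{equation}\label{eq:323}
\big(\dist(\Pi_{i,0}z_i,z_{i+1})\big)_{i=1,2,3}=(3,2,3)\log\Lambda+O(1).
\end{equation}

In $\Pi_{i,n}$, replace each $x_t$ belonging to a block $\bl_i$ or $\bl_{i+1}$ by the corresponding term $x_t'$ of the periodic chain of that block. This turns $\Pi_{i,n}$ into $A_{i+1}^n\Pi_{i,0}A_i^n$, and hence $J_{i,n}$ into $\Pi_{i,0}$. By Lemma~\ref{L:words}(2) and (3), it moves the image of $z_i$ by at most
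\[
\sum_t2\,|\log x_t-\log x_t'|\le10\sum_t|x_t-x_t'|=O(1),
\]
uniformly in $n$ and $\Lambda$. Together with \eqref{eq:323}, this gives $(\ell_1,\ell_2,\ell_3)=(3,2,3)\log\Lambda+O(1)$. The strict triangle inequalities follow for large $\Lambda$.
\end{proof}

\begin{lemma}\label{L:triangle}
With all matrices evaluated at $\xi_*$, define $\Phi\colon\RR^3\to\SL_2(\RR)$ by
\[
\Phi(\phi):=J_3R_3(\phi_3)\,J_2R_2(\phi_2)\,J_1R_1(\phi_1).
\]
There is a point $\phi^*$ with $\Phi(\phi^*)=I$ at which $\Phi$ is a local diffeomorphism.
\end{lemma}

\begin{proof}
As $\phi_2$ varies, the point $z':=R_2(\phi_2)J_1z_1$ runs through the circle of radius $\ell_1$ about $z_2$. The point $z'':=J_2^{-1}z_3$ has distance $\ell_2$ from $z_2$. By Lemma~\ref{L:basepoint}(2), we can choose $\phi_2=\phi_2^*$ such that $\dist(z',z'')=\ell_3$, and then $z',z_2,z''$ do not lie on a geodesic.

Both $J_2z'$ and $J_3^{-1}z_1$ have distance $\ell_3$ from $z_3$. So we can choose $\phi_3^*$ such that $Y:=J_3R_3(\phi_3^*)J_2$ maps $z'$ to $z_1$. Now $YR_2(\phi_2^*)J_1$ fixes $z_1$, and therefore equals $R_1(-\phi_1^*)$ for some $\phi_1^*$. Thus $\Phi(\phi^*)=I$.

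The partial derivatives of $\Phi$ at $\phi^*$ are $Y\zeta(z')Y^{-1}$, $Y\zeta(z_2)Y^{-1}$, and $Y\zeta(z'')Y^{-1}$. If they were linearly dependent, then by \eqref{eq:zeta} the three points would satisfy a non-trivial equation $c_0+c_1u+c_2(u^2+v^2)=0$. They would then lie on a geodesic, which is not the case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:onemore}]
Let $\mathcal B$ be a closed ball centered at $\phi^*$ such that $\Phi$ maps a neighborhood of $\mathcal B$ diffeomorphically onto an open set. For each $\ba$, choose integers $k_i$ with
\[
\big|(\phi_i^*+2\pi k_i)/a_i-\theta_i(\xi_*)\big|\le\pi/a_i .
\]
If $\min a_i$ is large, Lemma~\ref{L:basepoint}(1) provides a continuous map $\xi_\ba\colon\mathcal B\to\Xi$ with
\[
a_i\,\theta_i(\xi_\ba(\phi))=\phi_i+2\pi k_i\qquad(i=1,2,3),
\]
and $\xi_\ba\to\xi_*$ uniformly as $\min a_i\to\infty$. At the parameter $\xi_\ba(\phi)$, we have $A_i^{a_i}=R_i(\phi_i)$. By Lemma~\ref{L:junction} and the continuity of $J_i$ and $z_i$, the maps $N_\ba\circ\xi_\ba$ converge to $\Phi$ uniformly on $\mathcal B$.

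Hence, for large $\min a_i$, the map $F:=\Phi^{-1}\circ N_\ba\circ\xi_\ba$ is defined and uniformly close to the identity. So $\phi\mapsto\phi^*+\phi-F(\phi)$ maps $\mathcal B$ continuously to itself. By Brouwer's theorem it has a fixed point $\phi$. Then $F(\phi)=\phi^*$, that is, $N_\ba(\xi_\ba(\phi))=I$. At this parameter $\omega>0$ and no $q_t$ vanishes, so Lemma~\ref{L:odd} gives $M(E)=I$.
\end{proof}

\section{Period seven}\label{sec:seven}

The upper bound in Theorem~\ref{Thm:C} belongs to VandenBoom's analysis of operators with two gaps \cite{VB}. We include a short proof of the statement that we need.

\begin{lemma}\label{L:twogap}
A potential of period $p\ge4$ with at least $p-3$ closed gaps has minimal period at most $6$.
\end{lemma}

\begin{proof}
Write $V_n:=V(n)$ and $M_n:=T_{n+p}\cdots T_{n+1}$. Let $c$ be a monic polynomial of degree $p-3$ whose roots are distinct closed gaps. Each $M_n$ is conjugate to $M$, so it is scalar at the roots of $c$. By \eqref{eq:cont},
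\[
M_n=\frac\Delta2I+c\begin{pmatrix}K_n/2&-Q_{n+1}\\Q_n&-K_n/2\end{pmatrix},
\]
with monic polynomials $Q_n$ of degree $2$ and $K_n$ of degree $3$. The identities $M_nT_n=T_nM_{n-1}$ and $\det M_n=1$ give
\[
K_n+K_{n-1}=2(E-V_n)Q_n,\qquad K_n^2-4Q_nQ_{n+1}=(\Delta^2-4)/c^2 .
\]
By the second equation, the coefficients of $E^2$ and $E$ in $K_n$ do not depend on $n$. After adding a constant to $V$, we may assume $K_n=E^3+\mu E+k_n$. The first equation becomes
\[
Q_n=E^2+V_nE+V_n^2+\mu,\qquad k_n+k_{n-1}=-2V_n(V_n^2+\mu).
\]
The coefficients of $E^3$ and $E^2$ in the second equation now show that
\[
k_n-2(V_n+V_{n+1})\qquad\text{and}\qquad V_n^2+V_nV_{n+1}+V_{n+1}^2
\]
are independent of $n$.

By the first of these, $V_{n+1}+V_{n-1}$ is a fixed polynomial in $V_n$. So the pair $(V_n,V_{n+1})$ determines the whole sequence. By the second, $(V_{n+1}-V_{n-1})(V_{n-1}+V_n+V_{n+1})=0$. So the multiset $\{V_n,V_{n+1},-V_n-V_{n+1}\}$ does not depend on $n$. Hence the pair $(V_n,V_{n+1})$ takes at most six values, and the claim follows.
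\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
Lemma~\ref{L:twogap} gives $G(7)\le3$. For the other inequality, let $\rho=1.3247\ldots$ be the real root of $\rho^3=\rho+1$. Define a potential of minimal period $7$ by
\[
V(0)=2-2\rho^2,\qquad V(\pm1)=2\rho^2,\qquad V(\pm2)=0,\qquad V(\pm3)=2\rho+2 .
\]
Let $\psi$ be the odd solution of \eqref{eq:Sch} with $\psi(1)=1$, and let $\varphi$ be the even solution with $\varphi(0)=2$. Suppose that, for some $\varepsilon=\pm1$,
\begin{equation}\label{eq:sym}
\psi(4)=-\varepsilon\psi(3)\qquad\text{and}\qquad\varphi(4)=\varepsilon\varphi(3).
\end{equation}
Since $V(7-n)=V(n)$, we then have $\psi(7-n)=-\varepsilon\psi(n)$ and $\varphi(7-n)=\varepsilon\varphi(n)$. So the shift by $7$ multiplies both solutions by $\varepsilon$, and $M(E)=\varepsilon I$.

Using $\rho^3=\rho+1$, one computes
\begin{align*}
\psi(2)&=E-2\rho^2, & \varphi(2)&=E^2-2E-4\rho-2,\\
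\psi(3)&=E^2-2\rho^2E-1, & \varphi(3)&=E^3-2E^2-(4\rho+3)E-2\rho^2+2 .
\end{align*}
With $h:=E^2-(\rho+2)E+\rho^2-\rho-2$, this yields
\begin{align*}
\psi(4)-\psi(3)&=(E-2\rho-3)\psi(3)-\psi(2)=h\cdot(E-2\rho^2-\rho-1),\\
\varphi(4)+\varphi(3)&=(E-2\rho-1)\varphi(3)-\varphi(2)=h\cdot\big(E^2-(\rho+1)E-2\rho^2-2\rho-2\big).
\end{align*}
As $h(0)<0$, the polynomial $h$ has two distinct real roots, and both satisfy \eqref{eq:sym} with $\varepsilon=-1$. Finally, at $E=\rho^2+\rho+1$ we find
\[
\psi(3)=\rho=-\psi(4),\qquad \varphi(3)=1-\rho^2=\varphi(4),
\]
which is \eqref{eq:sym} with $\varepsilon=1$. Hence $V$ has three closed gaps, and $G(7)=3$. For this potential $g=3$ and $p>2g$, whereas $p\le2g$ holds for $p\le6$ by the values computed in \cite{ACF}.
\end{proof}

\end{document}
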